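# Exotic 2-handlebodies from a single link surgery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yasui proved that every 4-dimensional 2-handlebody can be modified to admit infinitely many smooth structures with equivalent genus functions. We give a short proof. It uses no Stein, contact or symplectic structures and no handle diagrams, and it quotes no existence theorem for corks.

## 1. Introduction

Manifolds are smooth, compact, connected and oriented, and corners are smoothed. A *2-handlebody* is a 4-manifold built from handles of index at most 2. The *genus function* $g_X\colon H_2(X)\to\mathbb Z$ gives the least genus of an embedded surface representing a class. Two 4-manifolds are *HIHC-equivalent* if they are homotopy equivalent, have isomorphic intersection forms, and have homology cobordant boundaries.

**Theorem (Yasui).** *For every 2-handlebody $X$ there are infinitely many 4-manifolds such that:*

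- **(a)** *no two are diffeomorphic, even by an orientation-reversing map;*
- **(b)** *any two are related by an orientation-preserving homeomorphism that preserves genus functions;*
- **(c)** *each is HIHC-equivalent to $X$, and is homeomorphic to a 4-manifold that deformation retracts onto an embedded copy of $X$;*
- **(d)** *each embeds in $X$.*

This is the main theorem of [Y] (Theorem 1.3), in its refined form (Theorem 9.4). Theorem 1.3 itself needs only (a)–(c).

### Previous work

Akbulut and Yasui [AY] obtained arbitrarily large finite exotic families when $H_2(X)\neq0$. Gompf [G], using [AR], obtained infinite families of contractible manifolds. The only proof of the Theorem that I know is Yasui's, which has three stages.

1. It makes $X$ Stein by the Legendrian handle modifications of [AY].
2. It adds Gompf's cork and detects it using an auxiliary Stein manifold, the Eliashberg–Etnyre symplectic caps, Taubes's nonvanishing theorem and knot surgery.
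3. It attaches the Akbulut–Ruberman cobordism [AR], which relies on asymmetric hyperbolic links, JSJ theory and a computer-verified doubly slice knot. A further handle argument determines the homotopy type.

### What is new

The contribution is the proof, which has two new points.

- **One link surgery replaces stages 1 and 2.** Blow-ups let us embed $X$ in any 4-manifold, except that its framings may come out too low. Spheres of square $+1$ raise the framings, but they kill the Seiberg–Witten invariant. Using the flex line of a plane cubic, we find such spheres that each meet a cork in a *single disc*. Adding these corks to $X$ does not change its homotopy type, and twisting the corks restores the invariant.
- **One 1-handle and one 2-handle replace the cobordism of stage 3.** The homotopy type is then evident. As a by-product, our examples have hyperbolic boundary.

Several ideas are borrowed, and are proved here in the form needed. The cork in Section 3 is Gompf's [G], moved from twist knots to Whitehead links. Inserting corks into 2-handles is the idea of [AY]. The pigeonhole argument with a hyperbolic boundary comes from [AR, §5], and the doubling argument from Mazur [Ma]. The boundary sum with a cork, and the comparison of genus functions through an invertible cobordism, come from [Y].

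### Quoted results

Let $E=E(1)$ be the rational elliptic surface and $F$ a regular fibre. The exterior $E^\circ=E\setminus\operatorname{int}\nu F$ is simply connected. Let $L\subset S^3$ be a link with at least two components and all linking numbers zero. Form $E_L$ by gluing a copy of $E^\circ$ to each boundary component of $S^1\times(S^3\setminus\operatorname{int}\nu L)$. The gluing matches $S^1\times(\text{meridian})$ with a fibre, and the longitude with a meridian of $F$.

**(SW)** The manifold $E_L$ has $b^+>1$, and its Seiberg–Witten invariant is the multivariable Alexander polynomial $\Delta_L$ [FS2, Theorem 1.9 in the arXiv version]. In particular, the invariant is nonzero exactly when $\Delta_L\ne0$. Blowing up does not affect whether the invariant vanishes [FS1].

**(Top)** Every orientation-preserving diffeomorphism of the boundary of a contractible 4-manifold extends to a homeomorphism [F].

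**(Hyp)** Every knot in a closed 3-manifold is homotopic to a hyperbolic knot [My]. All but finitely many surgeries on a hyperbolic knot are hyperbolic [T]. A closed hyperbolic 3-manifold has finitely many isotopy classes of diffeomorphisms [GMT].

Part (d) also uses Cerf's theorem $\Gamma_4=0$ [C].

We use one elementary fact twice.

**(Discs)** Disjoint circles in the boundary of a simply connected 4-manifold bound disjoint embedded discs after blow-ups. Indeed, take generically immersed discs and blow up each double point, whatever its sign.

*Twisting* a codimension-zero submanifold $C$ by a diffeomorphism $f$ of $\partial C$ means cutting out $C$ and regluing it by $f$.

## 2. A flex line

Let $D^2\subset\mathbb C$ be the unit disc.

**Lemma 1.** *There are an identification $\nu F=F\times D^2$, a sphere $H\subset E$ of square $+1$, and a properly embedded disc $D\subset E^\circ\setminus H$ such that:*

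1. *$H\cap\nu F=\{(z,z^3):|z|\le1\}$, where $z$ is a coordinate on a disc $B=\{|z|\le 2\}\subset F$;*
2. *$\partial D=c\times\{1\}$, where $c$ is a nonseparating circle in $F$ disjoint from $B$.*

*Proof.* Take the cubic $y^2=x^3-x$ in $\mathbb{CP}^2$, and let $H$ be the line at infinity. They meet only at a flex. In suitable local coordinates there, the cubic is $\{w=0\}$ and $H=\{w=z^3\}$. The real disc
$$\{(x,y)\in\mathbb R^2:\ -1\le x\le0,\ y^2\le x^3-x\}$$
misses $H$. It meets the cubic only along its boundary $c$, and is not tangent to it there. The circle $c$ is nonseparating, since it double covers an arc joining two branch points of $x$.

Blow up the nine intersection points with a generic second cubic. They miss $H$ and the disc, and we obtain $(E,F)$. The normal bundle of $F$ is trivial. Since $c$ is nonseparating, a trivialization can be prescribed along $c$. So we may choose a product neighbourhood of $F$ that agrees with $(z,w)$ near the flex, and in which the disc leaves $c$ in the positive real direction. Now shrink the neighbourhood and rescale $z$ and $w$. ∎

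## 3. Corks that meet positive spheres in discs

**Proposition 2.** *For each $k\ge0$ there is a closed 4-manifold $Z$ with $b^+>1$ containing disjoint contractible 4-manifolds $C_0,\dots,C_k$ and disjoint spheres $H_0,\dots,H_k$ of square $+1$, with the following properties.*

1. *$H_j$ meets $C_j$ in one properly embedded disc and misses the other $C_i$.*
2. *There are orientation-preserving diffeomorphisms $f_j$ of $\partial C_j$, each the identity on some 3-ball, such that the following holds. Let $Z(n)$ be obtained by twisting $C_0$ by $f_0^n$ and every other $C_j$ by $f_j$. Then $Z(n)$ has nonzero Seiberg–Witten invariant exactly when $n\neq0$.*

*Proof.* **Step 1: an unlink.** On the standard torus in $S^3$, take circles $a,b$ that meet once and bound discs $\delta_a,\delta_b$ on opposite sides. Let $\Sigma$ be a regular neighbourhood of $a\cup b$ in the torus, viewed as a disc with an $a$-band and a $b$-band. Let $U$ and $U'$ be small circles around these two bands. Then $U\cup U'$ is an unlink, $U$ pierces $\delta_a$ once, and $U'$ pierces $\delta_b$ once. The link $U\cup U'\cup\partial\Sigma$ is the Borromean rings.

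Take $k+1$ copies of this picture and form the connected sum of the pairs $(S^3,U')$, away from everything else. This gives an unlink
$$L=U_0\cup\dots\cup U_k\cup U'.$$
The manifold $Z$ will be a blow-up of $E_L$. Steps 2 and 3 are carried out for all $j$ at once, and we drop the index.

**Step 2: the sphere.** The exterior of $U$ is a solid torus $a\times D^2$ with core $a$. Choose these coordinates so that:

- $\delta_a$ meets the solid torus in $a\times[0,1]$;
- for a short arc $J\subset a$, the cylinder $J\times D^2$ is a thickening of the small disc spanning $U$, and meets $\Sigma$ in $J\times\beta$ for a segment $\beta$ through $0$.

This cylinder misses $\delta_b$, the other components of $L$, and the other copies of the picture.

Identify $S^1\times a$ with $F$, respecting orientations, so that $\{1\}\times a=c$ and $B\subset S^1\times J$. Then $S^1\times a\times D^2=\nu F$, and we use this identification to glue in $E^\circ$ at $U$. At $U'$ use any permitted gluing. Now $E_L$ contains the subset $E^\circ\cup(B\times D^2)$ of $E$, and hence the sphere $H$ of Lemma 1.

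**Step 3: the cork.** Consider the hypersurface $Q=S^1\times\Sigma\subset E_L$ and the three disjoint circles
$$\{1\}\times a,\qquad \{-1\}\times b,\qquad S^1\times\{q\}$$
in it, where $q\in\operatorname{int}\Sigma\setminus(a\cup b)$ is close to $b$.

The first circle bounds the disc $(\{1\}\times a\times[0,1])\cup D$. The other two are joined to the copy of $E^\circ$ at $U'$ by the annuli $\{-1\}\times(\delta_b\setminus\operatorname{int}\nu U')$ and $S^1\times\gamma$. Here $\gamma$ is an arc from $q$ to $\partial\nu U'$, obtained by pushing a radius of $\delta_b$ off $\delta_b$. Cap off all these annuli by applying (Discs) in that copy of $E^\circ$, and let $Z$ be the resulting blow-up of $E_L$.

The three circles now bound disjoint discs in $Z$. These discs meet $Q$ only along their boundaries, where they are normal to $Q$. They miss $H$ and $B\times D^2$.

Surger $Q$ ambiently along the first two discs. That is, for each such disc $d$, replace $\partial d\times D^2\subset Q$ by $d\times\partial D^2$. Call the resulting hypersurface $M$.

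We claim that $M$ is the exterior of a knot in $S^3$, with $S^1\times\{q\}$ parallel to its meridian. The exterior of the two surgery circles in $Q$ is the exterior of three disjoint coordinate circles in $T^3$. By the standard description of $T^3$ as 0-surgery on the Borromean rings, this is the Borromean exterior. The meridians of the coordinate circles are the Borromean longitudes, and their coordinate push-offs are the Borromean meridians. Our two integral surgeries are therefore $1/r$ and $1/s$ fillings of two Borromean components, for some $r,s\in\mathbb Z$. Those two components form an unlink, so these fillings give $S^3$ again. This proves the claim.

Let $C\subset Z$ be a thin product neighbourhood $M\times I$, together with a 2-handle whose core is the third disc. This handle kills the meridian, so $C$ is simply connected and acyclic, hence contractible.

The manifold $C$ meets $B\times D^2$ in $B\times R$, where the disc $R$ is a thickening of $\beta$. It meets $H$ nowhere else. Thus $H\cap C=\{z:z^3\in R\}$ is the threefold cover of $R$ branched at $0$, which is a disc. This proves (1).

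**Step 4: the twist.** The boundary of $C_j$ contains $\partial M_j\times I=S^1\times A_j$, where $A_j=\partial\Sigma_j\times I$ is an annulus in $S^3$. Let $f_j$ be $\mathrm{id}_{S^1}\times(\text{Dehn twist})$ on $S^1\times A_j$, and the identity elsewhere.

The annulus $A_j$ induces the Seifert framing of $\partial\Sigma_j$. So, for the appropriate sign of the twist, cutting $S^3$ along $A_j$ and regluing by $n$ Dehn twists is $1/n$ surgery on $\partial\Sigma_j$. This preserves the meridians and longitudes of $L$, because all linking numbers vanish.

Now $1/n$ surgery on one Borromean component turns the other two into the $n$-twisted Whitehead link $\mathrm{Wh}_n$. Hence $Z(n)$ is a blow-up of $E_{L(n)}$, where
$$L(n)=\mathrm{Wh}_n\,\#\,\mathrm{Wh}_1\,\#\cdots\#\,\mathrm{Wh}_1$$
has $k+1$ summands, joined along $U'$.

The link $L(0)$ is split, so $\Delta_{L(0)}=0$. The Conway polynomial of $\mathrm{Wh}_n$ is $\pm n\zeta^3$, since removing one twist is a crossing change whose resolution is a connected sum of two Hopf links. So $L(n)$ has Conway polynomial $\pm n\zeta^{3k+3}$, and $\Delta_{L(n)}\neq0$ for $n\ne0$. Now (SW) gives (2). ∎

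## 4. Inserting the handlebody

**Proposition 3.** *For every 2-handlebody $X$ there are a 4-manifold $W$ with connected boundary and an orientation-preserving diffeomorphism $f$ of $\partial W$ such that:*

1. *$W$ is homeomorphic, relative to its boundary, to a 4-manifold that contains $X$ in its interior as a deformation retract;*
2. *$f$ extends to a homeomorphism $\varphi$ of $W$ acting trivially on $H_2(W)$;*
3. *no power $f^n$ with $n\neq0$ extends to a diffeomorphism of $W$.*

*Proof.* Embed the union $X^{(1)}$ of the 0- and 1-handles in the interior of a 4-ball, preserving orientation. Its exterior is simply connected. By (Discs), after blow-ups the attaching circles of the 2-handles bound disjoint discs in this exterior.

Each disc induces a framing of its boundary. Tubing the disc to a disjoint sphere of square $\pm1$ changes that framing by $\pm1$. So all framings can be corrected using some number $k$ of spheres of square $+1$ and some number of square $-1$.

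Take $Z$ from Proposition 2 for this $k$. Place the ball in $Z$, away from all $C_j$ and $H_j$, and perform the blow-ups there. We keep the names $Z$ and $Z(n)$ after blowing up, since Proposition 2 remains true.

Correct the framings using each of $H_1,\dots,H_k$ once, together with exceptional spheres of further blow-ups. The tubes can avoid the $C_j$, since removing disjoint submanifolds with connected boundaries leaves $Z$ connected. The union of $X^{(1)}$ with thin neighbourhoods of the discs is now a copy of $X$ in $Z$. It misses $C_0$. For $j\geq1$ it meets $C_j$ in a 4-ball $h_j$, a tubular neighbourhood of the disc $H_j\cap C_j$.

Let $Y$ be a thin regular neighbourhood of $X\cup C_1\cup\dots\cup C_k$. Both $h_j$ and $C_j$ are contractible, so $C_j$ deformation retracts onto $h_j$. Hence $Y$ deformation retracts onto $X$. Also $\partial Y$ is connected, because $H_1(Y,\partial Y)\cong H^3(X)=0$.

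Twisting $C_1,\dots,C_k$ by $f_1,\dots,f_k$ turns $Y\subset Z$ into a submanifold $Y'\subset Z(0)$. Join $Y'$ to $C_0$ by a thickened arc ending in a ball on which $f_0$ is the identity. This gives
$$W=Y'\natural C_0\subset Z(0).$$
Let $f$ be $f_0$, extended by the identity over the rest of $\partial W$.

By (Top), $W$ is homeomorphic to $Y\natural C_0$ relative to the boundary, which gives (1). Also by (Top), $f$ extends to a homeomorphism supported in $C_0$. Since $Y'$ carries $H_2(W)$, this gives (2).

Finally, twisting $W\subset Z(0)$ by $f^n$ produces $Z(n)$. If $f^n$ extended smoothly over $W$, then $Z(n)$ would be orientation-preservingly diffeomorphic to $Z(0)$. By Proposition 2 this forces $n=0$. ∎

## 5. Proof of (a)–(c)

**Lemma 4.** *For every closed 3-manifold $N_0$ there is a cobordism $P$ from $N_0$ to a hyperbolic 3-manifold $N$ such that $P$ deformation retracts onto $N_0$, and $P\cup_N(-P)\cong N_0\times I$ relative to the boundary.*

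*Proof.* Attach a 1-handle to the top of $N_0\times I$. In the new boundary $N_0\#(S^1\times S^2)$, use (Hyp) to choose a hyperbolic knot homotopic to $S^1\times\mathrm{pt}$. Attach a 2-handle along it, with a framing for which the resulting boundary $N$ is hyperbolic. This defines $P$. The two handles cancel up to homotopy, so $P$ deformation retracts onto $N_0$.

In $P\times I$, the attaching circle of the 2-handle lies in a 4-manifold, where homotopic circles are isotopic. So there the handles cancel smoothly. Thus $P\times I\cong(N_0\times I)\times I$ relative to $(N_0\times0)\times I$. Restricting to the rest of the boundary gives the last claim. ∎

Take $(W,f)$ from Proposition 3 and apply Lemma 4 to $N_0=\partial W$. For $n\in\mathbb Z$ put
$$X_n=W\cup_{f^n}P,$$
where $x\in\partial W$ is glued to $f^n(x)\in P$. Then $\partial X_n=N$, and inclusion identifies $H_2(W)$ with $H_2(X_n)$. Moreover
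$$W\ \subset\ X_n\ \subset\ X_n\cup_N(-P)\ \cong\ W\cup_{f^n}(\partial W\times I).\tag{$*$}$$
The last manifold is just $W$ with a collar added.

**(a)** We show that each diffeomorphism type occurs for only finitely many $n$. Suppose infinitely many $X_n$ admit diffeomorphisms to one fixed manifold. By (Hyp), two of these diffeomorphisms have isotopic restrictions to $N$. So for some $m\neq n$ there is a diffeomorphism $X_n\to X_m$ that is the identity on $N$.

Extend it by the identity over $-P$. By $(*)$ we get a diffeomorphism
$$W\cup_{f^n}(\partial W\times I)\to W\cup_{f^m}(\partial W\times I)$$
that is the identity on $\partial W\times1$. Absorbing the collars gives a diffeomorphism of $W$ extending $f^{n-m}$, contrary to Proposition 3. Keeping one $X_n$ of each diffeomorphism type therefore leaves an infinite family.

**(b)** Minimal genus cannot increase under inclusion, and adding a collar does not change it. So $(*)$ gives $g_W\ge g_{X_n}\ge g_W$, that is, $g_{X_n}=g_W$.

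The map $X_n\to X_m$ given by $\varphi^{n-m}$ on $W$ and by the identity on $P$ is an orientation-preserving homeomorphism. It acts trivially on $H_2(W)$, so it preserves the genus functions.

**(c)** By (b), Proposition 3(1) and Lemma 4, each $X_n$ is orientation-preservingly homeomorphic to a smooth manifold $\widehat X$ with boundary $N$ that deformation retracts onto $X\subset\operatorname{int}\widehat X$. So $X_n$ has the homotopy type and intersection form of $X$.

The smooth cobordism $V=\widehat X\setminus\operatorname{int}X$ has $H_*(V,\partial X)=0$ by excision, and hence $H_*(V,N)=0$ by duality. So $\partial X$ is homology cobordant to $\partial X_n=N$. ∎

## 6. Proof of (d)

Recall that each cork $C$ is $M\times I$ with a 2-handle attached along a meridian of the knot exterior $M$. For one framing, which we call $0$, this gives $B^3\times I=B^4$. In Step 3, blow up a point of the third disc if necessary, so that the actual framing is even. Nothing above is affected.

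We claim that $C_j\cup_{f_j^n}(-C_j)\cong S^4$ for every $n$. This manifold is obtained from $(M_j\times I)\cup_{f_j^n}-(M_j\times I)$ by surgery on a circle. It therefore depends only on the parity of the framing. For framing $0$ it is a union of two 4-balls, which is $S^4$ by [C]. This proves the claim. In particular, $C_0$ embeds in a 4-ball.

Let $X^-$ be the closure of $X\setminus\bigcup_{j\geq1} h_j$. Up to a collar, $Y'$ is $X^-$ with each $C_j$ glued on by $f_j$ along the solid torus $h_j\cap\partial C_j$.

From $S^4=C_j\cup_{f_j}(-C_j)$ remove the interior of the copy of $h_j$ in $-C_j$. What remains contains $C_j$. By the disc theorem, it is diffeomorphic to $h_j$ relative to $\partial h_j$. Substitute it for $h_j$ in $X$, for every $j\ge1$. The result is still $X$, and it contains $X^-$ with the $C_j$ glued on exactly as in $Y'$.

So $Y'$ embeds in the interior of $X$. Placing $C_0$ in a small ball outside $Y'$ embeds $W=Y'\natural C_0$ in $X$. Finally, $X_n$ embeds in $W$ by $(*)$. ∎
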